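\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cp{\mathbb{C}_p}
\newcommand\BP{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\U{\mathcal{U}}
\newcommand\an{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Algorithms for arbitrary Mumford curves]{Algorithms for arbitrary Mumford curves:\\ $p$-adic uniformization in polynomial time}
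\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to compute the Schottky group of any Mumford curve over a $p$-adic field from a plane equation with algebraic coefficients. The expected running time is polynomial in the size of the input and in the number $N$ of digits required, and every digit returned is correct. The curve need not be hyperelliptic, and $p=2$ is allowed. The algorithm rests on an approximation theorem which, unlike those of Kadziela and of Kaya, Masdeu, M\"uller and van der Put, has no position hypothesis. For a fixed curve we lower the cost to $N^{3/2}(\log N)^{O(1)}$ bit operations by solving a $p$-adic accessory parameter problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a curve of genus $g\ge2$ with split degenerate reduction over a $p$-adic field $K$. By Mumford's theorem~\cite{Mu72}, its analytification is a quotient $\Omega/W$, where $W\subset\PGL_2(K)$ is a Schottky group. Once $W$ is known, theta functions give the periods of the Jacobian, abelian integrals and $p$-adic heights. Curves usually come to us as equations, however. This paper is about passing from the equation to the group.

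\subsection{Previous work}
Kadziela~\cite{Kad07} treated hyperelliptic curves for odd $p$. In this case $W$ has index two in a free product of $g+1$ groups of order two, and he searched digit by digit for the fixed points of their generators, assuming that these points are in a special position. Morrison and Ren~\cite[\S1]{MR15} proposed removing such requirements and improving the efficiency.

The closest work to ours is that of Kaya, Masdeu, M\"uller and van der Put~\cite{KMMP}. They extend Kadziela's approximation theorem to fixed points in \emph{weak Kadziela position} \cite[Theorem~5.1]{KMMP}, a condition on the unknown group. The resulting search tries up to $(\#k)^{2g-1}$ candidates per digit, where $k$ is the residue field. They also give a faster iteration, which converges linearly under hypotheses that are not verified in advance \cite[\S5.3]{KMMP}. They note that no algorithm is known for general Mumford curves \cite[\S5]{KMMP}. The geometry of the map from fixed points to branch points is studied by van der Put and Top~\cite{vdPT26} and, for superelliptic curves, by Yelton~\cite{Yel24}.

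\subsection{Algorithms starting with the curve}
We remove the position hypothesis, the restriction on $p$ and the restriction to hyperelliptic curves. To make the input finite, we take the equation over a number field, written densely.

\begin{thm}\label{T:main}
There is a probabilistic algorithm with the following properties. Its input is a number field $F$, a prime $\p$ of $F$, an absolutely irreducible $f\in F[x,y]$ and an integer $N\ge1$. Let $K=F_\p$, with uniformizer $\pi$, and suppose that the smooth projective model $C/K$ of $f=0$ has genus $g\ge2$.
\begin{enumerate}
\item The algorithm decides whether $C$ is a Mumford curve.
\item If so, it returns, modulo $\pi^N$, primitive matrices $w_1,\dots,w_g$ that are good generators of a Schottky group $W$ uniformizing $C$.
\item If moreover $f=y^2-f_0(x)$, it returns, modulo $\pi^N$, involutions $\iota_0,\dots,\iota_g$ and their fixed points, such that $W$ and the lifts of the hyperelliptic involution form the free product $\langle\iota_0\rangle*\dots*\langle\iota_g\rangle$.
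\end{enumerate}
The output is always correct. The expected running time is polynomial in $N$ and in the bit size of $(F,\p,f)$.
\end{thm}

In particular, the time is polynomial in $g$ and $\log\#k$ as well as in $N$.

We do not invert a theta function. In \S\ref{S:approx} we describe $W$ by gluing parameters attached to the nodes of the stable reduction. These are, up to normalization, the parameters of Ihara--Nakamura~\cite{IN97} and Ichikawa~\cite{Ich00}, who showed that they give a universal deformation. We write down a finite system of algebraic equations for them modulo $\pi^N$. The approximation theorem, Theorem~\ref{T:approx}, says that \emph{every} approximate solution with the right reduction comes from a true uniformization. Hence Newton's method doubles the precision at each step, starting from the special fiber.

The system is built from the stable model, which we compute in the preparatory \S\ref{S:model}. As in \cite{AW12,Hel20,Oss24}, we do this by regarding $C$ as a cover of $\BP^1$. Theorem~\ref{T:main} is proved in \S\ref{S:algo}, where we also lift points from $C$ to $\Omega$.

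\subsection{High precision}
A power series with $N$ coefficients of $N$ digits has size of order $N^2$, so any method that writes down such series needs at least quadratic time. In \S\ref{S:fast} we go below this bound. Normalize the generators so that $w_1$ has attracting fixed point $0$ and repelling fixed point $\infty$, and $w_2$ has attracting fixed point $1$.

\begin{thm}\label{T:fast}
Fix a Mumford curve $C$ as in Theorem~\ref{T:main}. There is a deterministic algorithm, depending on $C$, that computes the normalized generators modulo $\pi^N$ in $O_C\big(N^{3/2}(\log N)^{O(1)}\big)$ bit operations.
\end{thm}

Here we borrow an idea from complex uniformization: we first determine the Schwarzian derivative of the uniformizing coordinate, which depends on $3g-3$ accessory parameters.

\subsection{Applications and limitations}
The algorithms of \cite{MR15,MX26} for periods and theta functions, and the formulas of \cite[\S\S6--7]{KMMP} for abelian integrals and Schneider heights, take a Schottky group and lifts of points as input. They can now be applied to any Mumford curve given by an equation. We have not implemented our algorithms or optimized the exponent in Theorem~\ref{T:main}. We do not know whether the exponent $3/2$ in Theorem~\ref{T:fast} can be lowered.

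\subsection{Notation}
The field $K$ is a finite extension of $\Q_p$, for any prime $p$, with valuation ring $\O$ and residue field $k$. We put $\O_n=\O/\pi^n$ and normalize $\ord(\pi)=1$ and $|p|=1/p$. A matrix over $\O$ is \emph{primitive} if it is nonzero modulo $\pi$. Generators $w_i$ are \emph{good} if there are open discs $D_{\pm i}\subset\BP^1$, possibly containing $\infty$, whose closed discs $D_{\pm i}^+$ are pairwise disjoint and satisfy $w_i(\BP^1\setminus D_{-i})=D_i^+$ and $w_i(\BP^1\setminus D_{-i}^+)=D_i$.

Analytic spaces are Berkovich spaces. We identify the components of the stable reduction with their valuations on $K(C)$, and call them \emph{vertices}. We use the basic structure theory of analytic curves~\cite{BPR13}. In particular, the skeleton of the stable model meets no open disc in $C^{\an}_{\Cp}$.

\section{Approximating the uniformization}\label{S:approx}

In this section $C/K$ is any Mumford curve of genus $g\ge2$. Let $X$ be its stable model and put $X_n=X\otimes\O_n$. A \emph{half-edge} $e$ at a vertex $v$ is a branch of a node of $X_1$ that lies on $v$. The other branch of that node is denoted $\bar e$. Fix a coordinate $z_v$ on the normalization of each component. For each half-edge $e$ at $v$, choose $u_e\in\{z_v,1/z_v\}$ that is finite at the corresponding \emph{marked point}, and let $\bar a_e\in k$ be its value there.

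\subsection{Parameters and charts}
A set of \emph{parameters} over $R=\O$ or $\O_n$ is a tuple $t=(a_e,q_e)_e$, where $a_e\in R$ lifts $\bar a_e$ and $q_e=q_{\bar e}\in\pi R$. Then $s_e=u_e-a_e$ is a coordinate on the line $\BP^1_v$ over $R$ with coordinate $z_v$. Let $M_e\in\GL_2(R)$ be its matrix, and put
\[
\gamma_e=M_e^{-1}\begin{pmatrix}0&q_e\\1&0\end{pmatrix}M_{\bar e}.
\]
Thus $\gamma_e$ expresses the relation $s_es_{\bar e}=q_e$.

Fix a base vertex and a spanning tree of the dual graph. The $g$ remaining edges determine closed paths without backtracking. Let $w_1(t),\dots,w_g(t)$ be the products of the $\gamma_e$ along these paths. Their entries are polynomials in $t$ with integer coefficients. They are primitive, since $\gamma_e\bmod\pi$ has rank one, with image the marked point of $e$ and kernel the marked point of $\bar e$.

For $q\in\pi\O_n$, the ring $\O_n[[\sigma,\sigma']]/(\sigma\sigma'-q)$ embeds in the ring $\O_n((\sigma))\times\O_n((\sigma'))$ of functions on its punctured spectrum. The image consists of the pairs $(\sum c_j\sigma^j,\sum c'_j\sigma'^j)$ with
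\begin{equation}\label{glue}
c_{-j}=q^jc'_j,\qquad c'_{-j}=q^jc_j\qquad(j\ge0).
\end{equation}

\begin{defn}
A \emph{chart of level $n$}, with parameters $t$ over $\O_n$, consists of
\begin{enumerate}
\item for each $v$, an isomorphism lifting $z_v$ from the smooth part of the component $v$ of $X_n$ to the complement of the marked points in $\BP^1_{\O_n}$;
\item for each node, an isomorphism of the completed local ring of $X_n$ with $\O_n[[\sigma_e,\sigma_{\bar e}]]/(\sigma_e\sigma_{\bar e}-q_e)$,
\end{enumerate}
such that $\sigma_e=s_e$ on the punctured branch $e$, for every $e$.
\end{defn}

There is exactly one chart of level $1$: take $\sigma_e$ equal to $u_e-\bar a_e$ on the branch $e$ and to $0$ on the branch $\bar e$. The next two lemmas are a form of \cite[Theorem~3.5]{Ich00}.

\begin{lemma}\label{L:group}
Suppose that $X$ has compatible charts of all levels, with parameters $t$ over $\O$. Then $w_1(t),\dots,w_g(t)$ are good generators of a Schottky group that uniformizes $C$.
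\end{lemma}

\begin{proof}
Since $C$ is smooth, all $q_e$ are nonzero. Let $D_e\subset\BP^1_v$ be the disc $\ord s_e>\frac12\ord q_e$. Then $\gamma_e$ maps the complements of $D_{\bar e}$ and $D_{\bar e}^+$ onto $D_e^+$ and $D_e$. The discs $D_e^+$ at one vertex lie in different residue classes. Transport all discs to the base vertex along the spanning tree. By induction from the leaves, the $2g$ closed discs of the half-edges outside the tree are disjoint. So the $w_i(t)$ are good generators of a Schottky group $W$.

Mumford's construction~\cite{Mu72} takes a line $\BP^1_\O$ for each vertex of the universal covering of the dual graph, joins neighbors by $s_es_{\bar e}=q_e$, and divides the resulting formal scheme by $W$. The quotient is the completion of the stable model $X'$ of $\Omega/W$. Thus $X'$ has special fiber $X_1$ and compatible charts with parameters $t$. The parameters of a chart determine the structure sheaf, because a function extends across a node exactly when its two expansions satisfy~\eqref{glue}. Hence $X_n\simeq X'_n$ compatibly, and $X\simeq X'$ by Grothendieck's existence theorem.
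\end{proof}

\begin{lemma}\label{L:lift}
Every chart of level $n$ lifts to level $n+1$.
\end{lemma}

\begin{proof}
Lift the $a_e$ and the maps $z_v$ arbitrarily. This is possible because the sources are affine and the targets smooth, and the lifts are isomorphisms by flatness. Arbitrary lifts at a node satisfy
\[
\sigma_e\sigma_{\bar e}-q_e=\pi^n(c+\alpha\sigma_e+\beta\sigma_{\bar e})
\]
with $c$ constant. Replace $\sigma_e,\sigma_{\bar e},q_e$ by $\sigma_e-\pi^n\beta$, $\sigma_{\bar e}-\pi^n\alpha$, $q_e+\pi^nc$. Then $\sigma_e\sigma_{\bar e}=q_e$, and we obtain the isomorphism at the node, again by flatness.

On the branch $e$ we now have $s_e-\sigma_e=\pi^n\epsilon_e$ with $\epsilon_e\in k((s_e))$. The tangent sheaf of $\BP^1_k$ has no $H^1$. So there is a vector field on each component, regular outside the marked points, that has the polar part of $\epsilon_e\,\partial/\partial s_e$ at every $e$. Changing $z_v$ by $-\pi^n$ times this vector field, we get $\epsilon_e\in k[[s_e]]$. Changing $a_e$, we get $\epsilon_e(0)=0$. Finally, replace $\sigma_e$ by $\sigma_e+\pi^n\epsilon_e(\sigma_e)$. This preserves $\sigma_e\sigma_{\bar e}=q_e$, since $\pi^nq_e=0$ in $\O_{n+1}$.
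\end{proof}

\subsection{The equations}\label{S:eqns}
Let $\eta_1,\dots,\eta_r$ be a basis of $H^0(X,\omega_X^{3})$, where $r=5g-5$. It reduces to a basis of $H^0(X_1,\omega_{X_1}^3)$ and embeds $X$ in $\BP^{r-1}_\O$ \cite[Theorem~1.2]{DM69}. Let $I$ be a finite set of forms over $\O$ defining $X$ as a scheme.

Fix $N\ge1$. Write $z_v=Z_1/Z_0$, and let $\ell_e$ be the numerator of $s_e$, that is, $Z_1-a_eZ_0$ or $Z_0-a_eZ_1$. Our unknowns are $t$ and the coefficients of binary forms $P_{v,i}$ of degree $(N+2)\deg(v)-6$, for $1\le i\le r$. Here $\deg(v)$ is the number of half-edges at $v$. Put
\[
\varphi_{v,i}=\frac{P_{v,i}\cdot(Z_0\,dZ_1-Z_1\,dZ_0)^3}{\prod_{e\text{ at }v}\ell_e^{N+2}},
\]
and write its expansion at $e$ as $\sum_{j>-N}c_{i,e,j}s_e^j\,(ds_e/s_e)^3$. The $c_{i,e,j}$ are polynomials in the unknowns and in the inverses of the resultants of distinct $\ell_e$ at $v$. These resultants are units. Consider the system
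\begin{equation}\label{system}
\begin{aligned}
Q(P_{v,1},\dots,P_{v,r})&=0&&\text{for all }v\text{ and all }Q\in I,\\
c_{i,e,-j}+q_e^j\,c_{i,\bar e,j}&=0&&\text{for all }i,\ e\text{ and }0\le j<N.
\end{aligned}
\end{equation}

At a node, $\omega_{X_n}$ is generated by $d\sigma_e/\sigma_e=-d\sigma_{\bar e}/\sigma_{\bar e}$. So by~\eqref{glue}, writing the $\eta_i$ in a chart of level $n\le N$ gives a solution of~\eqref{system} over $\O_n$. For $n=1$ we call it the \emph{initial solution}. It can be read off from the special fiber.

\begin{thm}[Approximation theorem]\label{T:approx}
Let $1\le n\le N$, and take any solution of~\eqref{system} over $\O_n$ that reduces to the initial solution.
\begin{enumerate}
\item It lifts to a solution over $\O_N$.
\item Its parameters lift to parameters $t$ over $\O$ such that $w_1(t),\dots,w_g(t)$ are good generators of a Schottky group uniformizing $C$. In particular, the solution determines such generators modulo $\pi^n$.
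\item Suppose that the completed local ring of $X$ at a node is $\O[[\sigma,\sigma']]/(\sigma\sigma'-c)$, where on the special fiber $\sigma=\alpha s_e+O(s_e^2)$ along $e$ and $\sigma'=\alpha's_{\bar e}+O(s_{\bar e}^2)$ along $\bar e$, with $\alpha,\alpha'\in k^\times$. Then the lift in \textup{(2)} can be taken to satisfy $q_e/c\equiv(\alpha\alpha')^{-1}\bmod\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
We show that the solution comes from a chart. Outside the marked points, the $P_{v,i}$ have no common zero modulo $\pi$. By the first line of~\eqref{system}, they define a morphism from the complement of these points in $\BP^1_{\O_n}$ to $X_n$. Modulo $\pi$, this is an isomorphism onto the smooth part of the component $v$. By flatness, the same holds over $\O_n$.

The second line of~\eqref{system} holds trivially for $j\ge N$. Hence the expansions of $\varphi_{v,i}/(d\sigma_e/\sigma_e)^3$ on the two branches of a node come from an element $\phi_i$ of $A=\O_n[[\sigma_e,\sigma_{\bar e}]]/(\sigma_e\sigma_{\bar e}-q_e)$. One of the $\phi_i$ is a unit, as we see modulo $\pi$. They satisfy the equations in $I$, because $A$ embeds in the product of the two Laurent series rings. We obtain a map from the completed local ring of $X_n$ to $A$. It is an isomorphism modulo $\pi$, and therefore an isomorphism. On each branch the two maps constructed are given by the same series, so we have a chart of level $n$.

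In this chart the $\varphi_{v,i}$ glue to sections $\varphi_i$ of $\omega_{X_n}^3$. They generate this sheaf and define the same map to $\BP^{r-1}$ as the $\eta_i$. Thus $\varphi_i=u\eta_i$ for a unit $u\in H^0(X_n,\O_{X_n})=\O_n$. Lift $u$ to $\O$, and lift the chart to all levels by Lemma~\ref{L:lift}. Writing $u\eta_i$ in the chart of level $N$ proves (1), and Lemma~\ref{L:group} proves (2).

For (3), both $\ord c$ and $\ord q_e$ equal the thickness of the node. So $\sigma$ and $\sigma_e$ have the same divisor, namely this multiple of the branch $\bar e$. By normality $\sigma/\sigma_e$ is a unit, and its value at the closed point is $\alpha$. The same applies to $\sigma'/\sigma_{\bar e}$, and the product of these two units is $c/q_e$.
\end{proof}

\subsection{Hensel lifting}
Write~\eqref{system} as $\Phi=0$, and let $\Phi'$ be its Jacobian matrix.

\begin{cor}\label{C:newton}
Let $\mathbf u$ be a vector over $\O$ that reduces to the initial solution, with $\Phi(\mathbf u)\equiv0\bmod\pi^n$ for some $1\le n<N$. Put $m=\min(2n,N)$. Then the linear congruence
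\begin{equation}\label{newton}
\Phi'(\mathbf u)\,\delta\equiv-\pi^{-n}\Phi(\mathbf u)\pmod{\pi^{m-n}}
\end{equation}
is solvable, and every solution satisfies $\Phi(\mathbf u+\pi^n\delta)\equiv0\bmod\pi^m$.
\end{cor}

\begin{proof}
By Taylor's formula, \eqref{newton} is equivalent to $\Phi(\mathbf u+\pi^n\delta)\equiv0\bmod\pi^m$. Apply Theorem~\ref{T:approx}(1).
\end{proof}

\begin{ex}
Let $C$ be a smooth quartic $xy(1-x-y)=\pi h(x,y)$, where $h\in\O[x,y]$ has degree~$4$. Suppose that the homogenization of $h$ is a unit at the six intersection points of the four lines in the special fiber. Then $C$ is a non-hyperelliptic Mumford curve. With the coordinates $x$ and $y$ on the two axes, Theorem~\ref{T:approx}(3) gives $q_e\equiv\pi h(0,0)\bmod\pi^2$ at the origin.
\end{ex}

\section{From the equation to the initial solution}\label{S:model}

Now let $F,\p,f,C$ be as in Theorem~\ref{T:main}, with $\pi\in F$. We do not assume that $C$ is a Mumford curve. We may take $f$ monic in $y$, of degree $d$, with discriminant $\Delta\in F[x]$. A quantity is \emph{small} if it is bounded by a fixed polynomial in the size of $(F,\p,f)$.

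We use the following standard subroutines. They run in expected polynomial time, and they are our only use of randomness.
\begin{itemize}
\item Solving linear systems, and finding bases of kernels and images, over $F$, $\O\cap F$, $\O_n$, $k[x]$ and $F[x]$; for the last see~\cite{Kan85}.
\item Finding an order that is maximal at $p$, and its primes above $p$, in a finite \'etale $\Q$-algebra~\cite{BL94}.
\item Factoring polynomials over finite fields, decomposing a reduced finite $k(x)$-algebra into fields~\cite{IRS94}, and computing divisors and Riemann--Roch spaces in these fields~\cite{Hes02,Die11}. In particular, one can decide whether such a field has the form $k(z)$, and find $z$.
\end{itemize}

\subsection{Functions and differentials}
Let $B$ and $B_\infty$ be the integral closures of $K[x]$ and $K[1/x]$ in $K(C)$, and put $V_n=B\cap x^nB_\infty$.

\begin{lemma}\label{L:bases}
Bases of $B$, $B_\infty$, $H^0(C,\omega^3)$ and $V_n$, for small $n$, can be computed in polynomial time. They are defined over $F$.
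\end{lemma}

\begin{proof}
We work over $F$, and write $F[x,y]$ for the subring of $F(C)$. Let $\Delta_0$ be the squarefree part of $\Delta$. Choose $u$ with $u\Delta_0'\equiv1\bmod\Delta_0$, and put $\partial=u\Delta_0\,d/dx$. At a root $\alpha$ of $\Delta$ we have $\partial(x-\alpha)^\rho=(x-\alpha)^\rho(\rho+O(x-\alpha))$. Let $\Pi=\prod(\partial-\rho)$, where $\rho$ runs over the rationals in $[0,\deg\Delta)$ with denominator at most $d$.

If $h\in B$, all Puiseux expansions of $\Pi h$ at the roots of $\Delta$ have order at least $\deg\Delta$. So $\Pi h\in\Delta B\subset F[x,y]$. If an expansion of $h$ at such a root has negative order, so does that of $\Pi h$. Hence $B/F[x,y]$ is the subspace of $\Delta^{-1}F[x,y]/F[x,y]$ defined by the $F$-linear condition $\Pi h\in F[x,y]$. This system has small size. The same method gives $B_\infty$.

A basis $b_i$ of $B$ gives $\Omega^1_B=B\,dx+\sum B\,db_i$ and its third power, and similarly for $B_\infty$. So $V_n$ and $H^0(C,\omega^3)$ are each the intersection of a known $F[x]$-lattice with a known $F[1/x]$-lattice. The transition matrix bounds the degrees that occur, and the intersection is found by linear algebra over $F$.
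\end{proof}

\begin{lemma}\label{L:depth}
One can compute a small integer $M\ge1$ such that, for all $a\in\O_{\Cp}$, the subsets $\ord(x-a)>M$ and $\ord(1/x-a)>M$ of $C^{\an}_{\Cp}$ are disjoint unions of open discs.
\end{lemma}

\begin{proof}
By symmetry we treat $x$. Scale the basis $b_1,\dots,b_d$ of $B$ so that it is integral over $\O[x]$. The multiplication table and the expression for $1$ give equations for $\Spec B$ in the coordinates $x,b_1,\dots,b_d$. Scale them to have coefficients in $\O$. Their Jacobian matrix $J$ has rank $d$ everywhere, so $JSJ=J$ for some matrix $S$ over $B$. This is a linear system over $F[x]$, and we find a solution of small size. Taking $d$-th exterior powers, we get a small $m\ge1$ such that at each point $P$ with $\ord x(P)\ge0$, some $d\times d$ minor of $J$ has order at most $m$. By the implicit function theorem, the points of $C$ whose coordinates agree with those of $P$ to order $>2m$ lie in an open disc in $C^{\an}_{\Cp}$.

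Take $M\ge2dm$, and let $U$ be a connected component of $\ord(x-a)>M$. If $\chi_i(x,T)$ is the characteristic polynomial of $b_i$, then $\ord\chi_i(a,b_i)>M$ on $U$. As $U$ is connected, $\ord(b_i-\beta_i)>2m$ on $U$ for one root $\beta_i$ of $\chi_i(a,T)$. So $U$ lies in an open disc. There it is a component of the preimage of an open disc under an analytic function, and hence is itself an open disc.
\end{proof}

Let $\Sigma$ be the complement of all these discs. It is path-connected and contains the skeleton. Each of its points is at distance at most $M$ from one of the at most $d$ points above the Gauss point, since $x$ does not shorten paths. So $\Sigma$ has diameter at most $2dM$. The slopes of $\ord h$ along paths are bounded by $\deg h$. Therefore
\begin{equation}\label{osc}
|\xi(h)-\xi'(h)|\le2dM\deg h\qquad(h\in K(C)^\times)
\end{equation}
for all valuations $\xi,\xi'$ that come from points of $\Sigma$. For a Mumford curve, the midpoint of an edge is at distance $\frac12\ord q_e$ from its ends, so
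\begin{equation}\label{thick}
\ord q_e\le4dM.
\end{equation}

\subsection{Graded reduction}
By a \emph{coordinate of depth $i\le M$} we mean $(x-a)/\pi^i$ or $(1/x-a)/\pi^i$, with $a\in\O\cap F$ of small size. The following construction, a case of Temkin's graded reduction~\cite{Tem04}, applies to each of them. To ease notation we call the coordinate $x$.

For $h\in K(C)$ with characteristic polynomial $T^d+\sum c_iT^{d-i}$, put
\[
\mu(h)=\min_\xi\xi(h)=\min_i\ord(c_i)/i.
\]
Here $\ord$ is the Gauss valuation on $K(x)$, and $\xi$ runs over its extensions to $K(C)$. Let $G=\bigoplus_{\lambda\in\Q}B_{\mu\ge\lambda}/B_{\mu>\lambda}$, and let $\varpi\in G$ be the class of $\pi$. By weak approximation,
\begin{equation}\label{generic}
G\subset G\otimes_{k[x]}k(x)=\prod_\xi\gr_\xi K(C).
\end{equation}
Each factor is a Laurent polynomial ring over the residue field $\kappa(\xi)$. So $G$ is reduced, and it is torsion-free of rank $d$ over $k[x,\varpi^{\pm1}]$. Its degrees lie in $\frac1{d!}\Z$.

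\begin{lemma}\label{L:graded}
The algebra $G$ is finite over $k[x,\varpi^{\pm1}]$. A presentation of $G$, and the filtration defined by $\mu$ on $V_n$ for small $n$, can be computed in expected polynomial time.
\end{lemma}

\begin{proof}
For $h\in V_n$ we have $\deg c_i\le ni$. Choose a small $\ell>nd$ prime to $p$, and $c\equiv1\bmod p$ such that $x^\ell-c$ is prime to $\Delta$. The Gauss valuation of a polynomial of degree $<\ell$ is the least order of its values at the roots of $x^\ell-c$. Thus $\mu(h)=\min\ord h(P)$, taken over the points with $x(P)^\ell=c$. The filtration on $V_n$ is therefore the preimage of a chain of fractional ideals in the \'etale algebra $B/(x^\ell-c)$. This algebra is defined over $F$, so the subroutines apply.

Let $\bar B$ be the part of $G$ in degrees $[0,1)$, a $k[x]$-module of rank $d$. Let $\bar V_n\subset\bar B$ be spanned by the classes of elements of $V_n$. Take $n\ge2g+d$, so that $\dim\bar V_n=\dim V_n=nd+1-g$. If the class of a nonzero $h\in V_n$ were divisible by $x^{n+1}$, the class of each $c_i$ in degree $i\mu(h)$ would be divisible by $x^{(n+1)i}$. All these classes would vanish, contradicting the formula for $\mu$. So $\bar V_n\cap x^{n+1}\bar B=0$. If $\bar V_n$ spans a submodule of rank $\rho$, it follows that $nd+1-g\le\rho(n+1)$. This forces $\rho=d$.

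The successive differences of $j\mapsto\dim(\bar V_n+\dots+x^j\bar V_n)$ do not increase, and they are eventually equal to $\rho$. Hence $\dim(\bar V_n+x\bar V_n)\ge\dim\bar V_n+d$, which gives $\bar V_{n+1}=\bar V_n+x\bar V_n$. Thus $\bar V_n$ generates $\bar B$. Counting dimensions shows that the relations are generated by $x\otimes b-1\otimes xb$ with $b\in\bar V_{n-1}$. The products of the generators are computed in $\bar V_{2n}$.
\end{proof}

\subsection{Locating the vertices}
If the cover $x$ is wild, a disc without branch points may contain the image of a vertex. We use the following test instead.

\begin{defn}
For $c\in k$, the open disc $x\equiv c$ is \emph{singular} if the affine surface $\Spec G$ has a singular point with $x=c$.
\end{defn}

The singular locus is the support of the graded module $\bigwedge^3\Omega^1_{G/k}$. By~\eqref{generic} and Lemma~\ref{L:graded}, the part of this module in degrees $[0,1)$ is a torsion $k[x]$-module with a known presentation of small size. So we can list the singular discs of a coordinate.

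\begin{prop}\label{P:detect}
Suppose that $C$ is a Mumford curve. If $v$ is a vertex with $v(x)>0$, then the disc $x\equiv0$ is singular.
\end{prop}

\begin{proof}
Suppose not. Since $v\ge\mu$ on $B$, there is a graded map $G\to\gr_vK(C)=k(z_v)[\varpi^{\pm1}]$. It kills $x$, so its image is finite over $k[\varpi^{\pm1}]$, and hence equal to it. Let $\q$ be the kernel. As $G$ is regular along $\q$, the module $\q/\q^2$ is generated by the class $\bar\tau$ of one element $\tau\in B$. Thus
\begin{equation}\label{expand}
G=k[\varpi^{\pm1},\bar\tau]+\q^n\qquad\text{for all }n.
\end{equation}
Let $B^\circ=B_{\mu\ge0}$, the integral closure of $\O[x]$, with the maximal ideal $\m=\{b:v(b)>0\}$. Let $T\subset B^\circ$ be the $\O$-span of the monomials $\pi^i\tau^j$ with $j\ge0$ and $i+j\mu(\tau)\ge0$.

Among any $d!$ elements of $B$ with classes in $\q$, some nonempty subproduct has total degree $i\in\Z$. This subproduct lies in $\pi^i\m$. So every homogeneous element of $\q^{d!\,n}$ of degree $\ge0$ is the class of an element of $\m^n$. By~\eqref{expand},
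\[
B_{\mu\ge\lambda}\subset T+\m^n+B_{\mu>\lambda}\qquad(\lambda\ge0).
\]
Since $B_{\mu\ge n}\subset\m^n$, we get $B^\circ=T+\m^n$ for all $n$. The completion of $T$ at $\m\cap T$ therefore surjects onto the completion of $B^\circ$ at $\m$. Passing to generic fibers, the formal fiber of $\m$ is a closed analytic subspace of the formal fiber of $\m\cap T$, which is the open disc $\ord\tau>\mu(\tau)$. It has dimension one, so it is the whole disc. But it contains the vertex $v$, a contradiction.
\end{proof}

\begin{prop}\label{P:few}
For each $i$, at most $g+d-1$ of the discs $\ord(x-a)>i$ are singular.
\end{prop}

\begin{proof}
First consider one singular disc, normalized to be $x\equiv0$. For $\rho\ge0$, let $\mu_\rho$ be the analogue of $\mu$ for the closed disc $\ord x\ge\rho$. It depends continuously on $\rho$. The grading gives an action of $\mathbb G_m$ on $\Spec G$. It preserves $x$ and has no fixed points, because $\varpi$ is a unit. So the singular locus contains a curve on which $x=0$, and $G$ is not normal there. The normalization is a graded subring of~\eqref{generic}. Hence there is $b\in B$ whose class $\bar b$ is not in $xG$, but such that $\bar b/x$ is integral over $k[x,\varpi^{\pm1}]$.

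Put $h=b/x$. Let $h'\in B[1/s]$, where $s\in K[x]$ has no zero in the open disc. We claim that for small $\rho>0$,
\begin{equation}\label{witness}
\mu_\rho(h)\ge\mu_0(h),\qquad\mu_\rho(h')\ge\mu_0(h'),\qquad\mu_0(h+h')\le\mu_0(h).
\end{equation}
For the first inequality, put $\lambda=\mu_0(h)$. Lift a homogeneous integral equation to $h^n+\sum\alpha_jh^{n-j}=\epsilon$, with $\alpha_j\in K[x]$, $\mu_0(\alpha_j)\ge j\lambda$ and $\mu_0(\epsilon)>n\lambda$. These bounds persist for $\mu_\rho$, and they imply $\mu_\rho(h)\ge\lambda$. The second inequality is the maximum principle for the coefficients of the characteristic polynomial. If the third failed, we would have $\bar s\bar b\in xG$ with $\bar s$ prime to $x$, and so $\bar b\in xG$. It follows from~\eqref{witness} that
\begin{equation}\label{mono}
\mu_\rho(ch+h')\ge\mu_0(ch+h')\qquad(c\in K).
\end{equation}

Now suppose that there are $g+d$ singular discs of the same radius, with centers $a_j$, functions $h_j\in(x-a_j)^{-1}B$ and valuations $\mu_{j,\rho}$ as above. If $D_\infty$ is the polar divisor of $x$, then $\dim H^1(C,\O_C(-D_\infty))=g+d-1$. So there is a function $H\in\sum c_jh_j+B$ that vanishes on $D_\infty$, with the $c_j$ not all zero. It is nonzero, because $h_j\notin B$. By~\eqref{mono}, $\mu_{j,\rho}(H)\ge\mu_{j,0}(H)$ for all $j$.

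On the other hand, each nonleading coefficient $\phi$ of the characteristic polynomial of $H$ is a sum of terms $\alpha(x-a_j)^{-l}$ with $l\ge1$. For $\rho>0$ and $\phi\ne0$, the number $\min_j\mu_{j,\rho}(\phi)$ is the least of the $\ord\alpha-l(i+\rho)$. Each $\mu_{j,0}(\phi)$ is at least the least of the $\ord\alpha-li$. Hence $\min_j\mu_{j,\rho}(H)<\min_j\mu_{j,0}(H)$, a contradiction.
\end{proof}

Return to the original $x$. Start with the coordinates $x$ and $1/(\pi x)$. For each coordinate $x'$ of depth $<M$ already found, and each singular disc $x'\equiv c$, add the coordinate $(x'-c)/\pi$, using a lift of $c$ of small size. By Proposition~\ref{P:few}, this produces a small number of coordinates. Let $\Xi$ be the set of those extensions $\xi$ of their Gauss valuations that have value group $\Z$ and residue field of the form $k(z)$. We find $\Xi$ by decomposing~\eqref{generic}.

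\begin{cor}\label{C:vertices}
If $C$ is a Mumford curve, then $\Xi$ contains all vertices.
\end{cor}

\begin{proof}
Let $v$ be a vertex. One of the two starting coordinates $x'$ has $v(x')\ge0$. If the residue of $x'$ in $k(z_v)$ is not constant, then $v$ extends the Gauss valuation of $x'$. Otherwise the residue is some $c\in k$. The disc $x'\equiv c$ is then singular by Proposition~\ref{P:detect}, and we continue with $(x'-c)/\pi$. By Lemma~\ref{L:depth}, the second case cannot occur at depth $M$.
\end{proof}

\subsection{The tricanonical model}

\begin{prop}\label{P:model}
One can decide in expected polynomial time whether $C$ is a Mumford curve. If it is, one can compute in this time the dual graph, the marked points, the basis $\eta_i$ with its restrictions to the components, and the set $I$ of~\S\ref{S:eqns}.
\end{prop}

\begin{proof}
We first explain how to compute with a single $\xi\in\Xi$. Choose $b\in B$ of small size with $\mu(b)=0$ whose class in~\eqref{generic} is nonzero only in the factor $\xi$. Then $\xi(b)=0$, and $\xi'(b)\ge1/d$ for the other factors. By~\eqref{osc}, for $h\in V_n$ and $j>2d^3Mn$ we have $\mu(b^jh)=\xi(h)$. The class of $b^jh$ then gives the class of $h$ in $\gr_\xi K(C)$. So Lemma~\ref{L:graded} computes $\xi$ and its reduction map on $V_n$. After clearing denominators, it does so on any space of functions with a basis of small size.

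If $\Xi$ is empty, $C$ is not a Mumford curve. Otherwise choose functions $z_\xi$ lifting generators of the fields $\kappa(\xi)$. By Nakayama's lemma, $dz_\xi$ generates the differentials over $\O$ of the valuation ring of $\xi$. Compute a basis $\eta_i$ of the lattice
\[
\Lambda=\{\eta\in H^0(C,\omega^3):\ \xi(\eta/dz_\xi^3)\ge0\text{ for all }\xi\in\Xi\},
\]
together with the reduction maps $r_\xi\colon\Lambda\to k(z_\xi)\,dz_\xi^3$.

Suppose that $C$ is a Mumford curve with stable model $X$. As $X$ is normal, Corollary~\ref{C:vertices} gives $\Lambda\subset H^0(X,\omega_X^3)$. Conversely, $\omega_X$ pulls back to the dualizing sheaf of the minimal regular model. Since $\pi$ is a uniformizer for $\xi\in\Xi$, the center of $\xi$ on that model is not a node, so the model is smooth there. Hence $\Lambda=H^0(X,\omega_X^3)$.

If $\xi$ is not a vertex, its center on $X$ is a $k$-point, and $\dim r_\xi(\Lambda)\le1$. If $\xi$ is a vertex, then $\dim r_\xi(\Lambda)\ge2$ by very ampleness, and the marked points are the poles of the elements of $r_\xi(\Lambda)$. Two marked points belong to the same node exactly when they have the same image in $\BP^{r-1}_k$. This recovers $X_1$.

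We apply this recipe to any $C$. We check that the marked points are rational and fall into pairs, that gluing them gives a stable curve $Z$ of genus $g$, and that the $r_\xi$ induce an isomorphism $\Lambda/\pi\Lambda\to H^0(Z,\omega_Z^3)$. A Mumford curve passes these checks. Conversely, if they are passed, $Z$ is a closed subscheme of the special fiber of the closure of $C$ in $\BP^{r-1}_\O$. The two have the same Hilbert polynomial, so they are equal, and $C$ is a Mumford curve.

It remains to find $I$. Let $R_j$ be the $\O$-span of the monomials of degree $j$ in the $\eta_i$. Given a monomial basis of $R_j$, choose a basis of $R_{j+1}$ among its products with the $\eta_i$, and record the relations that express the other products in this basis. Continue up to degree $(6g-6)^2$. These relations generate the ideal of $X$ up to that degree. By Gotzmann's theorem~\cite{Got78}, the ideal sheaf of a subscheme with Hilbert polynomial $\delta n+1-g$ is $\big(\binom\delta2+1-g\big)$-regular. Here $\delta=6g-6$, so by flatness and base change the relations define $X$.
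\end{proof}

\section{Computing the Schottky group of a Mumford curve}\label{S:algo}

\subsection{The algorithm}
We now combine the two previous sections.

\begin{algorithm}[H]\label{A:main}
\caption{\bf Uniformizing a Mumford curve}
\KwIn{$F$, $\p$, $f$ and $N$ as in Theorem~\ref{T:main}.}
\KwOut{Good generators modulo $\pi^N$, or ``not a Mumford curve''.}
\begin{enumerate}
\item Apply Proposition~\ref{P:model}. Stop if $C$ is not a Mumford curve.
\item Let $\mathbf u$ lift the initial solution of~\eqref{system}, and put $n=1$.
\item While $n<N$: find any solution $\delta$ of~\eqref{newton}, replace $\mathbf u$ by $\mathbf u+\pi^n\delta$, and replace $n$ by $\min(2n,N)$.
\item Return $w_1(t),\dots,w_g(t)$ modulo $\pi^N$, where $t$ is the set of parameters in $\mathbf u$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(1)} and \textup{(2)}]
Step (3) never fails, by Corollary~\ref{C:newton}. The output is correct by Theorem~\ref{T:approx}(2). The system has $O(g^2N)$ unknowns. The forms in $I$ have small degree and a small number of terms, so $\Phi$ and $\Phi'$ can be evaluated with polynomially many operations in $\O_N$. Finally, Step (3) solves $\lceil\log_2N\rceil$ linear systems.
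\end{proof}

\subsection{Lifting points}\label{S:points}
The vector $\mathbf u$ also describes the covering $\Omega\to C^{\an}$. Let $P$ be a point over a finite extension $L/K$, given by primitive coordinates in $\BP^{r-1}$.

If $P$ reduces to a smooth point of the component $v$, some ratio $P_{v,i}/P_{v,j}$ is regular and \'etale at that point. Hensel's lemma then gives $z_v(P)$ modulo $\pi^N$. If $P$ reduces to a node, consider the elements $\phi_i$ from the proof of Theorem~\ref{T:approx}. Since they define an embedding, two of their ratios have linearly independent linear terms in $\sigma_e,\sigma_{\bar e}$ modulo $\pi$. Hensel's lemma in two variables gives $\sigma_e(P)$ modulo $\pi^N$, using at most $N[L:K]$ terms in each variable. We take the point of $\BP^1_v$ where $s_e=\sigma_e(P)$.

In both cases, transport along the spanning tree gives a lift of $P$ to $\Omega$. This last step loses at most $\sum\ord q_e$ digits, a small number by~\eqref{thick}.

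\subsection{Hyperelliptic curves}
\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(3)}]
Let $\iota$ be the hyperelliptic involution. The lifts of $1$ and $\iota$ to $\Omega$ form a subgroup $\Gamma\subset\PGL_2(K)$, since automorphisms of a Mumford curve come from the normalizer of its group~\cite{Mu72}. It acts on the universal covering of the dual graph, which we subdivide at the midpoints of the edges. The stabilizers have order at most $2$, because $W$ acts freely. The quotient graph is a tree, because $\iota$ acts as $-1$ on the Jacobian and hence on $W^{\mathrm{ab}}$. Lift the quotient to a subtree. By Bass--Serre theory, $\Gamma$ is the free product of the distinct nontrivial stabilizers of the vertices of this subtree. There are $g+1$ of them, since $W$ has rank $g$.

Each of their generators $\iota_j$ is a product of $O(g)$ matrices $\gamma_e$ and one matrix in $\PGL_2(\O)$ that expresses $z_{\iota v}\circ\iota$ in terms of $z_v$. The factors are read off from the action of $\iota$ on the graph. The last matrix is found by lifting, as in~\S\ref{S:points}, the images under $\iota$ of three points of the component $v$ with distinct smooth reductions. Such points exist over an unramified extension of small degree. By~\eqref{thick}, $\ord\det\iota_j$ is small. So we lose only a small number of digits in making $\iota_j$ primitive and in solving its fixed point equation, which has discriminant $-4\det\iota_j$ and may require a quadratic extension. We increase $N$ accordingly.
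\end{proof}

\section{Uniformization to high precision}\label{S:fast}

In this section we prove Theorem~\ref{T:fast}. The curve is fixed, so any finite amount of data depending only on $C$ may be built into the algorithm. The letter $c$ denotes varying positive constants that depend only on such data. We enlarge $F$ and $K$ so that the finitely many points and discs chosen below are rational. This is harmless, since the normalized generators do not change.

\subsection{Accessory parameters}
The projective connections on $C$ form an affine space under $H^0(C,\omega^2)$, defined over $F$; see~\cite{Gun67}. Identify this space with $K^{3g-3}$ using coordinates defined over $F$. A connection $\lambda$, with expression $Q$ in a local coordinate $x$, gives an operator from vector fields to quadratic differentials,
\[
L_\lambda(\phi\,\partial_x)=(\phi'''+2Q\phi'+Q'\phi)\,dx^2.
\]
It is independent of the coordinate and regular on all of $C$.

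Let $z$ be a coordinate on the line containing $\Omega$. Its Schwarzian derivative $\{z,x\}$ defines a connection $\lambda_*$, with operator $L_*$. If $\lambda-\lambda_*=\psi\,dz^2$, then
\begin{equation}\label{ops}
L_*(\phi\,\partial_z)=\phi'''\,dz^2,\qquad(L_\lambda-L_*)(\phi\,\partial_z)=(2\psi\phi'+\psi'\phi)\,dz^2.
\end{equation}
So the kernel of $L_*$ is the local system spanned by $\partial_z$, $z\partial_z$, $z^2\partial_z$. Its monodromy is the adjoint representation of $W$.

\subsection{Local expansions}
The map $\Omega\to C^{\an}$ is a local isomorphism, and $x$ is finite. By compactness, $\BP^{1,\an}$ is covered by the interiors of finitely many connected affinoids $\U$ such that a neighborhood of $x^{-1}(\U)$ lifts to $\Omega$. Fix one of them. After a M\"obius transformation of $x$, it is the complement of disjoint discs $|x-a|<\rho_a$, for $a$ in a finite set $A\subset F$ containing no branch point.

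For $\theta\le1$, let $Y_\theta\subset C^{\an}$ be defined by $|x-a|\ge\theta\rho_a$ for all $a$. Put $Y=Y_1$ and $Y'=Y_{\theta_0}$, with $\theta_0<1$ so close to $1$ that $Y'$ lifts to $\Omega$ and $Y'\setminus Y$ is a disjoint union of annuli. On each component choose the coordinate $z$ without a pole on $Y'$. In this coordinate, $Y'$ is obtained from $Y$ by shrinking each hole. We write $\|\cdot\|$ and $\|\cdot\|'$ for Banach norms on sections over $Y$ and $Y'$; their choice only affects constants.

A function on a component has a Mittag-Leffler expansion
\begin{equation}\label{ML}
\phi=\sum_{j\ge0}\alpha_jz^j+\sum_b\sum_{j\ge1}\alpha_{b,j}(z-b)^{-j},
\end{equation}
where $b$ runs over centers of the bounded holes of $Y'$. With the origin chosen outside the unbounded hole of $Y$, the supremum norm of $\phi$ is the largest norm of a term. Let $\Res(\phi\,dz^2)$ be the collection of all $\alpha_{b,j}$ with $j\le3$, over all components. Then $\Res\circ L_*=0$. By density, we can fix a finite-dimensional space $E$ of rational quadratic differentials, defined over $F$ and with poles only above $A$, on which $\Res$ is bijective.

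Choose a point in each component of $Y$ at which $x$ is finite and unramified. Let $J\zeta$ be the collection of $2$-jets of a vector field $\zeta$ at these points. For each value $\tau$ there is a unique $\zeta_\tau$ on $Y'$ with $L_*\zeta_\tau=0$ and $J\zeta_\tau=\tau$.

\begin{lemma}\label{L:estimate}\hfill
\begin{enumerate}
\item Let $\theta_0\le\theta<\theta'\le1$. If a quadratic differential on $Y_\theta$ has zero residues, it equals $L_*\zeta$ for a unique $\zeta$ on $Y_{\theta'}$ with $J\zeta=0$. This solution operator is bounded.
\item There is $\vartheta<1$ such that for all $\zeta$ on $Y'$ and all $\ell\ge1$,
\[
\|\zeta\|\le c\max\big(|J\zeta|,\ \ell^3\|L_*\zeta\|,\ \vartheta^\ell\|\zeta\|'\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The third derivative kills the terms $1,z,z^2$ of~\eqref{ML}. It multiplies the coefficient of any other term of index $j$ by an integer of absolute value at least $(j+2)^{-3}$. Restriction to a smaller $Y_{\theta'}$ multiplies the norm of that term by a factor that decreases geometrically in $j$. The terms $1,z,z^2$ are bounded by the other terms and $J\zeta$. This proves (1). For (2), treat the indices $j\le\ell$ and $j>\ell$ separately.
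\end{proof}

\subsection{Recurrences}
The algorithm does not know $z$, and works with $x$. Choose $a'\in F$ outside $\U\cup A$. Trivialize the direct images under $x$ of the tangent sheaf and of $\omega^2$ over $\BP^1_F\setminus\{a'\}$. A vector field on $Y$ is then a series
\[
\zeta=\mathbf c_0+\sum_{a\in A}\sum_{j\ge1}\mathbf c_{a,j}(x-a)^{-j},\qquad\mathbf c_0,\mathbf c_{a,j}\in K^d,
\]
with norm $\max(|\mathbf c_0|,|\mathbf c_{a,j}|\rho_a^{-j})$. For a suitable power $h$ of $x-a'$, the operator $hL_\lambda$ is a matrix of differential operators with polynomial coefficients. Write
\begin{equation}\label{image}
hL_\lambda\zeta=(\text{polynomial of degree}\le\deg h)+\sum_{a\in A}\sum_{j\ge1}\mathbf r_{a,j}(x-a)^{-j}.
\end{equation}
We measure quadratic differentials by the coefficients of this expansion, with the same weights $\rho_a^{-j}$.

There is a constant $\kappa\ge3$ with the following properties. The elements of $hE$ have poles of order at most $\kappa$ at the points of $A$. The polynomial in~\eqref{image} involves only $\mathbf c_0$ and the $\mathbf c_{a,j}$ with $j\le\kappa$. The vector $\mathbf r_{a,j}$ is a linear combination of $\mathbf c_{a,j-3},\dots,\mathbf c_{a,j+\kappa}$, with coefficients polynomial in $j$ and $\lambda$. Since $a$ is not a branch point, the coefficient of $\mathbf c_{a,j-3}$ is $(j-1)(j-2)(j-3)$ times a fixed invertible matrix.

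Let $S_m(\lambda)$ be the space of $\zeta$ such that
\[
\mathbf c_{a,j}=0\quad(j>m),\qquad\mathbf r_{a,j}=0\quad(\kappa<j\le m-\kappa).
\]
Its elements are determined by a bounded number of \emph{free coefficients}: $\mathbf c_0$ and the $\mathbf c_{a,j}$ with $j\le\kappa-3$ or $m-\kappa-3<j\le m$. The others follow by running the recurrence downwards. For bounded $\lambda$, this amplifies errors by at most $c^m$, because $\ord(m!)=O(m)$.

Fix $\tau$. For $\delta\in K^{3g-3}$, let $\Theta(\delta)\in E$ have the same residues as $(L_{\lambda_*+\delta}-L_*)\zeta_\tau$. The map $\Theta$ is linear.

\begin{prop}\label{P:local}
For large $n$ there is $m=O(n)$ with the following properties. Put $\varepsilon=|\pi|^n$, and suppose that $|\lambda-\lambda_*|\le\varepsilon$.
\begin{enumerate}
\item There are $\zeta\in S_m(\lambda)$ and $\beta\in E$ with
\begin{equation}\label{approxsol}
|J\zeta-\tau|\le\varepsilon^2,\qquad\|L_\lambda\zeta-\beta\|\le\varepsilon^2.
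\end{equation}
\item Every such pair satisfies $\|\zeta-\zeta_\tau\|\le cn^3\varepsilon$ and $\|\beta-\Theta(\lambda-\lambda_*)\|\le cn^3\varepsilon^2$.
\item Given $\lambda$ with $O(n)$ digits, one can compute such a $\beta$, and the $2$-jets of the corresponding $\zeta$ at fixed points of $Y$ where $x$ is finite and unramified, to $2n$ digits in $n^{3/2}(\log n)^{O(1)}$ bit operations.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\theta=\sqrt{\theta_0}$, and let $m$ be a fixed multiple of $n$ with $\theta^m\le\varepsilon^3$. Let $\nu$ be a constant to be chosen below. Starting from $\zeta_0=\zeta_\tau$, let $\beta_i\in E$ have the same residues as $(L_\lambda-L_*)\zeta_i$, and solve
\[
L_*\zeta_{i+1}=\beta_i-(L_\lambda-L_*)\zeta_i,\qquad J\zeta_{i+1}=0.
\]
We do this $\nu$ times by Lemma~\ref{L:estimate}(1), shrinking the domain from $Y'$ to $Y_\theta$ in $\nu$ steps. Each step gains a factor $O_\nu(\varepsilon)$. The sums $\tilde\zeta=\sum_{i\le\nu}\zeta_i$ and $\beta=\sum_{i<\nu}\beta_i$ satisfy $J\tilde\zeta=\tau$ and $L_\lambda\tilde\zeta-\beta=(L_\lambda-L_*)\zeta_\nu$. For large $n$, the norms of $\tilde\zeta$ and $L_\lambda\tilde\zeta-\beta$ on $Y_\theta$ are therefore at most $c$ and $\varepsilon^\nu$.

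Let $\zeta\in S_m(\lambda)$ have the same free coefficients as $\tilde\zeta$. The terms of $\tilde\zeta$ with $j>m$ have norm at most $c\theta^m$ on $Y$. The other terms of $\tilde\zeta-\zeta$ have norm at most $c^m\varepsilon^\nu$, with $c$ independent of $\nu$. Since $m=O(n)$, we can choose $\nu$ so that $\|\tilde\zeta-\zeta\|\le c\varepsilon^3$. This gives~\eqref{approxsol} for large $n$.

(2) Put $s=\|\zeta-\zeta_\tau\|$. Since $\Res L_*\zeta=0$, we have
\begin{equation}\label{resbeta}
\Res\beta=\Res(L_\lambda-L_*)\zeta+O(\varepsilon^2).
\end{equation}
So $\|\beta\|$, and hence $\|L_*\zeta\|$, is at most $c\varepsilon\max(1,s)$. The poles of $\zeta$ have order at most $m$, so $\|\zeta-\zeta_\tau\|'\le c\theta_0^{-m}\max(1,s)$. Apply Lemma~\ref{L:estimate}(2) to $\zeta-\zeta_\tau$, with $\ell=O(n)$ such that $\vartheta^\ell\theta_0^{-m}\le\varepsilon$. We get $s\le cn^3\varepsilon\max(1,s)$, and so $s\le cn^3\varepsilon$ for large $n$. The bound for $\beta$ now follows from~\eqref{resbeta}.

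(3) The unknowns are $\beta$ and the free coefficients of $\zeta$. For $\zeta\in S_m(\lambda)$, only boundedly many coefficients in~\eqref{image} can be nonzero. So~\eqref{approxsol} is a system of linear congruences of bounded size. By (2), we may also require the unknowns to have absolute value at most $c^n$. It then suffices to know the coefficients of the system to $O(n)$ digits.

These coefficients are obtained by running the recurrences. The sums that give the jets can be appended to the recurrences by Horner's rule. After clearing denominators, whose product has order $O(m)$, we must multiply the values at $O(m)$ consecutive integers $j$ of a polynomial matrix of bounded size and degree. The product of the denominators has the same form. Over any commutative ring, such a product takes $m^{1/2}(\log m)^{O(1)}$ ring operations by the baby-step giant-step method of Chudnovsky and Chudnovsky; see~\cite{BGS07}. Indeed, one forms the product of about $m^{1/2}$ consecutive factors as a polynomial matrix, and evaluates it at about $m^{1/2}$ points by fast multipoint evaluation. Each operation in $\O/\pi^{O(n)}$ costs $n(\log n)^{O(1)}$ bit operations.
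\end{proof}

\subsection{The iteration}
Now let $\U$ run over the covering and $\tau$ over a basis of the jets. Collect all the maps $\Theta$ into one linear map, again denoted $\Theta$. Collect the elements $\beta$ computed in Proposition~\ref{P:local} into a vector $\beta(\lambda)$. The next lemma is a form of the injectivity of Schneider's residue map; compare~\cite{dS89}.

\begin{lemma}\label{L:inj}
The map $\Theta$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Theta$ kills $\psi\,dz^2\neq0$. The annulus of each edge of the skeleton has a subannulus contained in some $Y$. By~\eqref{ops}, the residue of $z^j\big(2\psi\,(z^i)'+\psi'z^i\big)\,dz$ along this subannulus vanishes for $0\le i,j\le2$. This residue is $i-j$ times that of $z^{i+j-1}\psi\,dz$. So the contraction of $\psi\,dz^2$ with every global vector field on $\BP^1$ has residue zero. In particular, its expansion in the coordinate $s_e$ of a chart has no terms $s_e^{-1}ds_e^2$ and $s_e^{-2}ds_e^2$, for any $e$.

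Scale the differential so that it lies in $H^0(X,\omega_X^2)$ and has nonzero reduction. On each component, the reduction has poles only at the marked points, and of order at most $2$. By the above it has no poles at all. It therefore vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fast}]
Suppose that we know $\lambda$ with $|\lambda-\lambda_*|\le\varepsilon=|\pi|^n$, where $n$ is large. Compute $\beta(\lambda)$ and $\beta(\lambda+\pi^n\mathbf e_i)$, where the $\mathbf e_i$ are the standard basis vectors. By Proposition~\ref{P:local}(2), the difference quotients give the matrix of $\Theta$ with error $O(n^3\varepsilon)$. By Lemma~\ref{L:inj}, a fixed maximal minor of $\Theta$ is nonzero. Solving the corresponding rows of $\Theta(\delta)=\beta(\lambda)$ gives $\lambda-\lambda_*$ with error $O(n^3\varepsilon^2)$. So we pass from $n$ correct digits to $2n-O(\log n)\ge3n/2$ correct digits.

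We start from an approximation of fixed precision, built into the algorithm, and stop at $n=2N$. The costs are bounded by a geometric series with sum $N^{3/2}(\log N)^{O(1)}$.

Represent each $w_i$ by a loop that passes through a fixed chain of components of the sets $Y$, with a fixed algebraic point in each successive overlap. Proposition~\ref{P:local} gives the $2$-jets of all $\zeta_\tau$ at these points, to $2N-O(\log N)$ digits. From them we obtain the monodromy of $\ker L_*$ along the loops.

Let $P_0$ be the base point, with $x(P_0)=x_0$. Choose the coordinate $z$ so that $z=x-x_0+O((x-x_0)^3)$ at a lift of $P_0$. Its cubic coefficient is $Q(P_0)/6$, where $Q$ is the expression of $\lambda_*$. So we know the $2$-jets of $\partial_z,z\partial_z,z^2\partial_z$ at $P_0$, and hence the adjoint action of each $w_i$. Linear algebra recovers $w_i$. Finally, we compute the three fixed points by Hensel's lemma and move them to $0,\infty,1$. These last steps take quasi-linear time and lose a bounded number of digits.
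\end{proof}

\end{document}
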